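\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\RP}{{\mathbb R}_+}
\newcommand{\Exp}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\re}{{\mathrm{e}}}

\begin{document}

\title{A short proof of the strong transience classification for Markov chains with asymptotically zero drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

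\begin{abstract}
Lo, Menshikov and Wade found the critical order for moments of conditional return times of a transient Markov chain on the non-negative integers with bounded increments and drift of order $1/x$ at~$x$. We give a short, elementary proof of their theorem, under weaker hypotheses. The proof follows a negative moment of the chain along deterministic times, and uses Taylor's formula, the inequalities of Jensen and Markov, and two telescoping sums. It needs no Doob transform, coupling, or passage-time estimate. The same argument settles the boundary case that they left open, and extends to unbounded increments.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\tau$ be the time at which a transient, irreducible Markov chain $X$ first comes back to its starting point~$x$. One can grade transience by asking for which $\beta>0$ the moment $\Exp[\tau^\beta \mid \tau<\infty]$ is finite. For $\beta=1$, finiteness is called \emph{strong transience}, a notion found in work of Port~\cite{port66,port67}. In general it amounts to convergence of $\sum_n n^\beta \Pr(X_n=x)$. Thus simple symmetric random walk in dimension $d \geq 3$ has a finite moment of order $\beta$ exactly when $d>2\beta+2$.

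Lo, Menshikov and Wade~\cite{lmw} located the corresponding phase transition for the near-critical chains on $\ZP:=\{0,1,2,\ldots\}$ introduced by Lamperti~\cite{lamp}; the books~\cite{dkw,mpw} describe these chains and their applications. Their proof, which is the only one known to us, rests on a fine analysis of the chain conditioned to return. The purpose of this paper is to show that the classification can be read off directly from the negative moments $\Exp[(1\vee X_n)^{-2\alpha}]$ of the unconditioned chain. Apart from textbook facts on Markov chains, everything we use is proved below.

\section{Strong transience}
\label{sec:strong-transience}

The definitions in this section need only the following hypothesis.

\begin{description}
\item[(M)] The process $X=(X_n; n\in\ZP)$ is a Markov chain on a countable set $S$, and is time-homogeneous and irreducible.
\end{description}

We write $\Pr_x$ and $\Exp_x$ for probability and expectation when $X_0=x$, and $Pf(x):=\Exp_x f(X_1)$ for the transition operator. Let $\N:=\{1,2,\ldots\}$ and $\tau_x:=\inf\{n\in\N: X_n=x\}$. For $\beta>0$, $x\in S$ and $n\in\N$, set
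\[
T_\beta(x):=\sum_{t\in\N} t^\beta\, \Pr_x(\tau_x=t), \qquad G_n(x):=\sum_{k\geq n}\Pr_x(X_k=x).
\]
So $T_\beta(x)=\Exp_x[\tau_x^\beta;\,\tau_x<\infty]$, while $G_n(x)$ is the expected number of visits to $x$ from time $n$ onwards. The chain is transient if and only if $G_1(x)<\infty$. Our terminology is that of~\cite{lmw}.

\begin{definition}
For $\beta>0$, a transient chain satisfying (M) is \emph{$\beta$-strong transient} if there is a state $x$ with $T_\beta(x)<\infty$.
\end{definition}

We will test this property by means of $G_n$.

\begin{lemma}
\label{lem:series}
Let $X$ be transient and satisfy \textup{(M)}. For all $\beta>0$ and $x\in S$, we have $T_\beta(x)<\infty$ if and only if $\sum_{n\in\N} n^{\beta-1}G_n(x)<\infty$.
\end{lemma}

Equivalences of this kind go back to Port~\cite{port66} and Takeuchi~\cite{takeuchi}; see also~\cite[Lem.~2.2]{lmw}. The few lines of proof are in Appendix~\ref{sec:appendix}.

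\section{Lamperti processes}
\label{sec:lamperti}

From now on $S=\ZP$. Write $\mu_k(y):=\Exp_y[(X_1-y)^k]$ for $k \in \{1,2\}$. We make two assumptions on the increments.

\begin{description}
\item[(B)] For some $B\in\N$, we have $\Pr_y(|X_1-y|\leq B)=1$ for every $y\in\ZP$.
\item[(L$_0$)] As $y\to\infty$, we have $y\mu_1(y)\to c$ and $\mu_2(y)\to s^2$, where $0<s^2<2c<\infty$.
\end{description}

Our main task is to prove the following.

\begin{theorem}
\label{thm:main}
Let $X$ be a chain on $\ZP$ satisfying \textup{(M)}, \textup{(B)} and \textup{(L$_0$)}, and let $\beta>0$. Then $X$ is transient. It is $\beta$-strong transient when $2c>(2\beta+1)s^2$, and it fails to be $\beta$-strong transient when $2c<(2\beta+1)s^2$.
\end{theorem}

This contains the main result of~\cite{lmw}, namely Theorem~3.1 there. That theorem reaches the same conclusion assuming, in addition, a uniform form of irreducibility and the following rate of convergence.

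\begin{description}
\item[(L)] Condition (L$_0$) holds, and both $y\mu_1(y)-c$ and $\mu_2(y)-s^2$ are $o(1/\log y)$.
\end{description}

As an example, take an irreducible nearest-neighbour chain that steps from each large $y$ to $y\pm1$ with probability $\frac12\pm\frac{c_y}{2y}$, where $c_y\to c>1/2$, however slowly. It is $\beta$-strong transient for $\beta<c-\frac12$, and not for $\beta>c-\frac12$.

We now describe the proof. Define the critical exponent
\begin{equation}
\label{eq:beta-c}
\bc:=\frac{2c-s^2}{2s^2} \in (0,\infty),
\end{equation}
so that the two cases of Theorem~\ref{thm:main} are $\beta<\bc$ and $\beta>\bc$. By Lemma~\ref{lem:series}, it is enough to show that $G_n(x)=n^{-\bc+o(1)}$. Both bounds come from the function $y^{-2\alpha}$.
\begin{itemize}
\item For $\alpha<\bc$, its drift at large $y$ is negative and of order $(y^{-2\alpha})^{1+1/\alpha}$. By Jensen's inequality, this forces its mean at time $n$ to be $O(n^{-\alpha})$. Every later visit to $x$ uses up a fixed amount of that mean, so $G_n(x)=O(n^{-\alpha})$.
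\item For $\alpha>\bc$, its drift at large $y$ is positive, so its mean can decrease only through visits to a finite set. The mean tends to $0$, yet at time $n$ it is at least of order $n^{-\alpha}$, because $\Exp_x[X_n^2]=O(n)$. So $G_n(x)$ is at least of order $n^{-\alpha}$.
\end{itemize}
Section~\ref{sec:proofs} gives the details. Section~\ref{sec:discussion}, which is not needed for Theorem~\ref{thm:main}, applies the same argument to two questions raised in~\cite{lmw}: the boundary case $\beta=\bc$, and the removal of~(B).

\begin{remarks}
\label{rems:main}
\leavevmode
\begin{enumerate}[label=(\alph*),wide]
\item
The proof in~\cite{lmw} shows that the Doob transform of $X$ by the probability $h(y)$ of hitting $0$ from $y$ is again a Lamperti process, and then invokes the passage-time theorems of~\cite{aim,mpw}. This calls for an expansion of $h(y+z)/h(y)$ to within $o(1/y)$, obtained from a second Doob transform, a coupling with exponential rate, and optional stopping for logarithmically corrected Lyapunov functions. None of these steps occurs here, and we never estimate~$h$. Accordingly, we do not recover the results of~\cite{lmw} on $h$ and on the conditioned chain. Earlier, Kosygina and Zerner~\cite{kz} treated strong transience for a class of branching processes with migration, by a Doob transform and diffusion approximation.
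\item
The individual devices that we use are familiar. Power test functions in this setting go back to Lamperti~\cite{lamp}, and flattening one near the origin is a standard way to prove transience; see~\cite{mpw}. Deducing polynomial decay from an inequality of the form $u'\leq -au^{1+1/\alpha}$ is the last step in Nash's heat kernel bound~\cite{nash}. Bounding the drift of a function by a power of that function is the approach of Jarner and Roberts~\cite{jr} to polynomial ergodicity; there the function grows and the power is less than~$1$. A submartingale is paired with a bound on the speed of the process, as in our lower bound, in the results of~\cite{aim} on non-existence of moments.
\item
For integer $\beta$ and general state spaces, Mao and Song~\cite{ms} study the same property under the name \emph{algebraic transience}, and give criteria in terms of return times and drift conditions. We do not use these criteria.
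\item
It is noted in~\cite[Rems.~3.2]{lmw} that the classification would follow from the local estimate $\Pr(X_n=0)=n^{-1-\bc+o(1)}$. Local limit theorems for Lamperti processes are still available only in special cases; see the discussion in~\cite{stw}. Theorem~\ref{thm:tail} below is the summed form of this estimate, which suffices. It also gives the tail exponent of the last exit time $\lambda_x$ from $x$, because $\Pr_x(\lambda_x\geq n)=\Pr_x(\tau_x=\infty)\,G_n(x)$.
\end{enumerate}
\end{remarks}

\section{The expected number of late visits}
\label{sec:proofs}

Throughout this section we assume (M), (B) and (L$_0$), and fix an arbitrary $x\in\ZP$. Constants may depend on the chain, on $x$, and on the test function, but not on time. The central estimate is as follows.

\begin{theorem}
\label{thm:tail}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\alpha<\bc$, there is $C<\infty$ with $G_n(x)\leq Cn^{-\alpha}$ for all $n\in\N$.
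\item If $\alpha>\bc$, there is $\delta>0$ with $G_n(x)\geq \delta n^{-\alpha}$ for all $n\in\N$.
\end{enumerate}
\end{theorem}

We first deduce the classification from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) gives $G_1(x)<\infty$, so $X$ is transient. If $\beta<\bc$, then $\sum_n n^{\beta-1}G_n(x)$ converges, by~(i) with $\alpha\in(\beta,\bc)$. If $\beta>\bc$, it diverges, by~(ii) with $\alpha=\beta$. Since $x$ is arbitrary, Lemma~\ref{lem:series} completes the proof.
\end{proof}

Theorem~\ref{thm:tail} needs just one drift computation. For $\alpha>0$ and $y\in\RP:=[0,\infty)$, let $f_\alpha(y):=(1\vee y)^{-2\alpha}$. By (B), Taylor's formula, (L$_0$) and~\eqref{eq:beta-c}, as $y\to\infty$,
\begin{align}
Pf_\alpha(y)-f_\alpha(y)
&=-2\alpha y^{-2\alpha-1}\mu_1(y)+\alpha(2\alpha+1)y^{-2\alpha-2}\mu_2(y)+O(y^{-2\alpha-3})\nonumber\\
&=\bigl(2\alpha s^2(\alpha-\bc)+o(1)\bigr)f_\alpha(y)^{1+1/\alpha}.
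\label{eq:taylor}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(i)]
Since $\alpha<\bc$, by~\eqref{eq:taylor} there are $r\in\N$ and $a>0$ such that $f_\alpha(y)-Pf_\alpha(y)\geq af_\alpha(y)^{1+1/\alpha}$ for $y>r$. Put $f(y):=(r\vee y)^{-2\alpha}$. Then $f\leq f_\alpha$, with equality for $y>r$, and so
\begin{equation}
\label{eq:one-step}
f(y)-Pf(y)\geq af(y)^{1+1/\alpha}, \text{ for } y>r.
\end{equation}
At each $y\leq r$ the function $f$ takes its maximum value, so $Pf(y)\leq f(y)$ there too. Hence $P^kf$ is non-increasing in~$k$. For each $y\leq r$, irreducibility provides $k\in\N$ with $\Pr_y(X_k>r)>0$, and therefore $P^kf(y)<f(y)$. Let $m$ be the largest of these $r+1$ values of~$k$. Then $f-P^mf>0$ on the finite set $\{0,\ldots,r\}$, while $f-P^mf\geq f-Pf$ everywhere. After decreasing $a>0$, we thus obtain from~\eqref{eq:one-step} that
\[
f(y)-P^mf(y)\geq af(y)^{1+1/\alpha}, \text{ for all } y\in\ZP.
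\]
Evaluate this at $y=X_n$ and take expectations. The positive, non-increasing sequence $u_n:=\Exp_xf(X_n)=P^nf(x)$ then satisfies
\begin{equation}
\label{eq:key}
u_n-u_{n+m}\geq a\,\Exp_x\bigl[f(X_n)^{1+1/\alpha}\bigr], \text{ for all } n\in\ZP.
\end{equation}

We use~\eqref{eq:key} twice. First, its right-hand side is at least $au_n^{1+1/\alpha}$, by Jensen's inequality. Hence
\[
u_{n+m}^{-1/\alpha}-u_n^{-1/\alpha}=\frac1\alpha\int_{u_{n+m}}^{u_n}\frac{\mathrm{d}t}{t^{1+1/\alpha}}\geq\frac{u_n-u_{n+m}}{\alpha\, u_n^{1+1/\alpha}}\geq\frac a\alpha .
\]
So $u_n^{-1/\alpha}\geq (a/\alpha)\lfloor n/m\rfloor$, which gives $u_n=O(n^{-\alpha})$. Second, the right-hand side of~\eqref{eq:key} is at least $af(x)^{1+1/\alpha}\,\Pr_x(X_n=x)$. Summing,
\[
af(x)^{1+1/\alpha}\,G_n(x)\leq\sum_{k\geq n}(u_k-u_{k+m})\leq u_n+\cdots+u_{n+m-1}\leq mu_n=O(n^{-\alpha}). \qedhere
\]
\end{proof}

In particular, $X$ is transient. We state the lower bound for a general test function, so that it can be used again in Section~\ref{sec:boundary}.

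\begin{lemma}
\label{lem:lower}
Let $g:\RP\to(0,1]$ be non-increasing with limit $0$, and suppose that $Pg(y)\geq g(y)$ for all large $y\in\ZP$. Then there are $\delta>0$ and $K\geq1$ such that $G_n(x)\geq\delta\, g(K\sqrt n)$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Choose $r\in\N$ with $Pg(y)\geq g(y)$ for $y>r$, and put $v_k:=\Exp_xg(X_k)$. Since $g-Pg\leq1$ everywhere, we have $v_k-v_{k+1}\leq\Pr_x(X_k\leq r)$. By transience, $X_k\to\infty$ a.s., so $v_k\to0$. Summing over $k\geq n$ gives
\[
v_n\leq\sum_{y=0}^r\,\sum_{k\geq n}\Pr_x(X_k=y).
\]
For each $y\leq r$, choose $j$ with $\Pr_y(X_j=x)>0$. As $\Pr_x(X_k=y)\Pr_y(X_j=x)\leq\Pr_x(X_{k+j}=x)$, the inner sum is at most $G_n(x)/\Pr_y(X_j=x)$. Thus $v_n\leq CG_n(x)$ for a constant~$C$.

On the other hand, $\Exp_y[X_1^2]-y^2=2y\mu_1(y)+\mu_2(y)$ is bounded in $y$, by (L$_0$). So there is $K\geq1$ with $\Exp_x[X_n^2]\leq K^2n/2$ for all $n\in\N$. Markov's inequality gives $\Pr_x(X_n\leq K\sqrt n)\geq1/2$, and hence $v_n\geq g(K\sqrt n)/2$.
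\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(ii)]
Since $\alpha>\bc$, the expression~\eqref{eq:taylor} is positive for large $y$. Lemma~\ref{lem:lower} with $g=f_\alpha$ gives $G_n(x)\geq\delta K^{-2\alpha}n^{-\alpha}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{The boundary case}
\label{sec:boundary}

In~\cite[Rems.~3.2]{lmw} it is left open whether (L) rules out $\beta$-strong transience when $2c=(2\beta+1)s^2$. Lemma~\ref{lem:lower} shows that it does. The test function is one of those in~\cite[Lem.~3.4.1]{mpw} and~\cite[Lem.~5.4]{lmw}; we include the computation of its drift.

\begin{proposition}
\label{prop:boundary}
A chain on $\ZP$ satisfying \textup{(M)}, \textup{(B)} and \textup{(L)} is $\beta$-strong transient if and only if $2c>(2\beta+1)s^2$.
\end{proposition}

\begin{proof}
Only $\beta=\bc$ remains. Put $\gamma:=2\bc$, so that $(\gamma+1)s^2=2c$. Let $g(y):=y^{-\gamma}/\log y$ for $y\geq\re$, and $g(y):=\re^{-\gamma}$ for $y<\re$. For $y>\re$, writing $\ell:=1/\log y$, we have
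\[
\frac{yg'(y)}{g(y)}=-(\gamma+\ell),\qquad
\frac{y^2g''(y)}{g(y)}=(\gamma+\ell)(\gamma+1+\ell)+\ell^2,\qquad
\frac{y^3g'''(y)}{g(y)}=O(1).
\]
By (B) and Taylor's formula, as $y\to\infty$,
\[
\frac{2y^2}{g(y)}\bigl(Pg(y)-g(y)\bigr)=(\gamma+\ell)\bigl[(\gamma+1+\ell)\mu_2(y)-2y\mu_1(y)\bigr]+O(\ell^2).
\]
By (L), the square bracket equals $(s^2+o(1))\ell$, so $Pg(y)>g(y)$ for large $y$. For every $x$, Lemma~\ref{lem:lower} now provides $\delta'>0$ such that $n^{\bc-1}G_n(x)\geq\delta'/(n\log n)$ for large $n$. This is not summable, so $T_{\bc}(x)=\infty$ by Lemma~\ref{lem:series}.
\end{proof}

\subsection{Unbounded increments}
\label{sec:unbounded}

Another question in~\cite[Rems.~3.2]{lmw} is whether (B), on which the coupling there depends, can be relaxed. In our proof it serves only to control a Taylor remainder.

\begin{proposition}
\label{prop:unbounded}
Theorems~\ref{thm:main} and~\ref{thm:tail} remain true if \textup{(B)} is replaced by the condition that $\sup_y\Exp_y[|X_1-y|^p]<\infty$ for some $p>2\bc+2$.
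\end{proposition}

\begin{proof}
The bound in Theorem~\ref{thm:tail}(ii) weakens as $\alpha$ increases, so it is enough to verify the final expression in~\eqref{eq:taylor} when $2\alpha+2<p$. For $y>2$ and $z\geq-y$, let
\[
R(y,z):=f_\alpha(y+z)-f_\alpha(y)-zf_\alpha'(y)-\tfrac12z^2f_\alpha''(y).
\]
If $|z|\leq y/2$, Taylor's formula gives $|R(y,z)|\leq Cy^{-2\alpha}|z/y|^{3}\leq Cy^{-2\alpha}|z/y|^{p\wedge3}$. If $|z|>y/2$, each of the four terms has modulus at most $C|z/y|^p$, because $f_\alpha\leq1$ and $p>2$. Hence
\[
\Exp_y|R(y,X_1-y)|=O\bigl(y^{-2\alpha-(p\wedge3)}+y^{-p}\bigr)=o(y^{-2\alpha-2}),
\]
as required.
\end{proof}

\appendix
\section{The series criterion}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
The sum $\sum_{n=1}^kn^{\beta-1}$ lies between two positive constant multiples of $k^\beta$. Exchanging the order of summation, we see that $\sum_nn^{\beta-1}G_n(x)$ is finite if and only if $U:=\sum_{k\in\N}k^\beta\,\Pr_x(X_k=x)$ is finite. Let $q_t:=\Pr_x(\tau_x=t)$ and $\rho:=\sum_{t\in\N}q_t$; by transience, $\rho<1$. Since $q_t\leq\Pr_x(X_t=x)$, we have $T_\beta(x)\leq U$. Conversely, split the event $\{X_k=x\}$ according to the lengths $t_1,\ldots,t_j$ of the excursions from $x$ completed by time~$k$. The Markov property and the bound $(t_1+\cdots+t_j)^\beta\leq j^\beta(t_1^\beta+\cdots+t_j^\beta)$ give
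\[
U=\sum_{j\in\N}\ \sum_{t_1,\ldots,t_j\in\N}(t_1+\cdots+t_j)^\beta q_{t_1}\cdots q_{t_j}\leq T_\beta(x)\sum_{j\in\N}j^{\beta+1}\rho^{j-1},
\]
and the last series converges.
\end{proof}

\end{document}
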